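\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cprob}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1\smallskip\\
\begin{tabular}{rp{0.75\textwidth}}
\textit{Input:} & #2\\ \textit{Question:} & #3
\end{tabular}}}\end{center}}

\title{Pattern Matching in and beyond the $321$-Avoiding\\ and Skew-Merged Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Lackner, Lackner and Vatter showed that a pattern of size $k$ can be sought in a text of size $n$ in time $O(kn)$ if both are $321$-avoiding or both are skew-merged. We improve both bounds to $O(n+kn/\sqrt{\log n})$, and we show that saving every power of $\log n$ would yield faster satisfiability algorithms for arbitrary Boolean formulas. We also complete the classification of the principal permutation classes: pattern matching in $\Av(\sigma)$ takes polynomial time if $\sigma$ has size at most three, and is \textsf{NP}-complete otherwise.
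\end{abstract}

\section{Introduction}

We identify a permutation $\pi$ with its set of points $(i,\pi(i))$, and any finite set of points with distinct coordinates with the permutation that it determines. An \emph{embedding} of $\pi$ into $\tau$ is an injection that preserves the horizontal and the vertical order of every two points. If there is one then $\tau$ \emph{contains} $\pi$, and otherwise $\tau$ \emph{avoids} $\pi$. A \emph{class} is a set of permutations closed under taking contained permutations, and $\Av(\sigma_1,\sigma_2,\dots)$ is the class of those that avoid every $\sigma_i$. The \emph{skew-merged} permutations are the unions of an increasing and a decreasing sequence; they form the class $\Av(2143,3412)$. For a fixed class $\C$ we consider the following problem.

\cprob{\textsc{$\C$ Permutation Pattern Matching} ($\C$-PPM)}
{A pattern $\pi\in\C$ of size $k$ and a text $\tau\in\C$ of size $n\ge k$.}
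{Is there an embedding of $\pi$ into $\tau$?}

Bose, Buss and Lubiw~\cite{BBL} proved that the unrestricted problem is \textsf{NP}-complete, and gave a polynomial algorithm for separable patterns. Guillemot and Marx~\cite{GM} solved it in time $2^{O(k^2\log k)}n$. For $\Av(321)$-PPM, Guillemot and Vialette~\cite{GV} obtained the bound $O(k^2n^6)$. Albert, Lackner, Lackner and Vatter~\cite{ALLV} reduced this to $O(kn)$ and proved the same bound for skew-merged permutations. To our knowledge neither of their bounds has been improved since. In Section~\ref{sec-alg} we improve both. We work on a RAM with words of $\Theta(\log n)$ bits.

\begin{theorem}\label{thm-alg}
If $\C$ is the class of $321$-avoiding permutations or the class of skew-merged permutations, then $\C$-PPM can be solved deterministically in time $O(n+kn/\sqrt{\log n})$.
\end{theorem}

The saving is small, and our second result explains why. It concerns a problem that Abboud and Bringmann~\cite{AB}, following Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW}, used to study the longest common subsequence problem.

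\cprob{\textsc{Formula Pair}}
{A formula $F(a,b)$ with binary gates $\wedge,\vee$ and $s$ leaves, each a literal in a bit of $a$ or of $b$, and vectors $a_1,\dots,a_M$ and $b_1,\dots,b_N$, where $M\le N$.}
{Is $F(a_i,b_j)$ true for some $i$ and $j$?}

\begin{theorem}\label{thm-formula}
For each of the two classes in Theorem~\ref{thm-alg}, an instance of \textsc{Formula Pair} can be transformed in time $O(Ns^2)$ into an equivalent instance of $\C$-PPM with $k=O(Ms)$ and $n=O(Ns^2)$.
\end{theorem}

We prove this in Section~\ref{sec-formula}. It follows that an algorithm saving every power of $\log n$ would imply that $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$. The exponential time hypothesis has recently been reported to be false (see~\cite{SH}), and we use neither it nor its strong form.

The algorithms of~\cite{ALLV} might also be extended to larger classes, and that paper asks for a dichotomy between tractable and hard classes. Jel\'inek and Kyn\v{c}l~\cite{JK} showed that $\Av(4321)$-PPM is \textsf{NP}-complete. Jel\'inek, Opler and Pek\'arek~\cite{JOP} did the same for $\Av(4312)$ and $\Av(4231)$, and for $\Av(\sigma)$ whenever $\sigma$ has size at least four and is not symmetric to one of
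\[
3412,\quad 3142,\quad 4213,\quad 4123,\quad 41352.
\]
They left these five cases open. In Section~\ref{sec-hard} we settle all of them. Note that $1432$ is symmetric to $4123$, that $2431$ is symmetric to $4213$, and that $41352$ contains $3142$.

\begin{theorem}\label{thm-hard}
$\C$-PPM is \textsf{NP}-complete for $\C=\Av(1432)$, for $\C=\Av(2431)$ and for $\C=\Av(3142,3412)$.
\end{theorem}

\begin{corollary}\label{cor-dichotomy}
$\Av(\sigma)$-PPM can be solved in polynomial time if $\sigma$ has size at most three, and is \textsf{NP}-complete if $\sigma$ has size at least four.
\end{corollary}

\begin{proof}
If $\sigma$ has size at most three, then $\Av(\sigma)$ consists of separable permutations or is symmetric to $\Av(321)$. Every permutation of size four is symmetric to one of $4321$, $4312$, $4231$, $1432$, $2431$, $3142$ and $3412$. The first three are covered by~\cite{JK,JOP} and the others by Theorem~\ref{thm-hard}. If $\sigma$ is larger, then $\Av(\sigma)\supseteq\Av(\sigma')$ for some $\sigma'$ of size four.
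\end{proof}

\section{Minimum Embeddings in $o(kn)$ Time}\label{sec-alg}

We treat the two classes together. Let $q\in\{2,4\}$. A \emph{chain system} is a set $X$ partitioned into linearly ordered chains $X_j$, $j\in\mathbb Z_q$, together with a linear order $<_j$ on each $X_j\cup X_{j+1}$ that extends the orders of these two chains. The \emph{type} $T(x)$ of an element is the index of its chain. An \emph{embedding} of $X$ into $Y$ is a map that preserves types and is strictly increasing for every $<_j$. Given \emph{starting elements} $s_j\in Y_j$, we call an embedding $e$ \emph{admissible} if $e(x)\ge s_{T(x)}$ for all $x$. The \emph{minimum embedding problem} is to find the pointwise least admissible embedding, or to report that none is admissible.

In a $321$-avoiding permutation, the \emph{rigid} elements are those that take part in an inversion. They form a system with $q=2$. Its chains consist of the upper and the lower elements of inversions, and its two orders are the horizontal and the vertical order. In a skew-merged permutation, the elements outside the monotone centre lie in four monotone corners~\cite{Atk}, and they form a system with $q=4$. Each corner is ordered towards the centre, and so is each union of two adjacent corners, by the coordinate in which the two interleave. In these terms, the algorithms of~\cite{ALLV} establish the following.

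\begin{proposition}[{\cite[Sections 2--4]{ALLV}}]\label{prop-allv}
For either class, an instance of $\C$-PPM can be decided in time $O(n)$ plus the time needed for a sequence of minimum embedding problems. These all have the same target $Y$, with $|Y|\le n$, and their sources $X$ have total size at most $2k$.
\end{proposition}

For $\Av(321)$, the system $Y$ consists of the rigid elements of $\tau$. Each rigid summand of $\pi$ is embedded at most twice, each time into the part of $\tau$ above and to the right of a partial embedding. That part meets each chain in a final segment, which gives the starting elements. For skew-merged permutations there is just one problem, on the non-central elements, after which the centre of $\pi$ is placed in linear time.

A \emph{label} is a pair $a=(j,b)$ with $b\in\{j,j+1\}$. For $x\in X_j\cup X_{j+1}$, let $x^a$ be the first element of $X_b$ after $x$ in the order $<_j$, if there is one. The partial map $x\mapsto x^a$ is weakly increasing on each chain. As in~\cite{ALLV}, a type-preserving map $e$ is an embedding if and only if
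\begin{equation}\label{eq-local}
e(x)^a\text{ is defined and }e(x^a)\ge e(x)^a\qquad\text{whenever $x^a$ is defined.}
\end{equation}
Necessity is clear. For sufficiency, note that the successor of $x$ in $<_j$ has the form $x^a$.

The algorithm of~\cite{ALLV} repairs violations of~\eqref{eq-local} one at a time. We repair many at once by table lookup, in the manner of the ``four Russians''~\cite{ADKF}. This is possible because of the following fact. Let $G(X)$ be the graph on $X$ with an arc from $x$ to each $x^a$.

\begin{lemma}\label{lem-planar}
The graph $G(X)$ is planar.
\end{lemma}

\begin{proof}
Draw the chains as parallel lines along a cylinder. Arcs within a chain join consecutive elements. Draw the other arcs defined by $<_j$ in the band between $X_j$ and $X_{j+1}$. Two of them can cross only if they join $x$ with $y$ and $x'$ with $y'$, where $x<x'$ in $X_j$ and $y'<y$ in $X_{j+1}$. By symmetry assume that $x<_jy'$. Then $x<_jy$, so the first arc leads from $x$ to $y$, and $y$ is the first element of $X_{j+1}$ after $x$. This contradicts $x<_jy'<_jy$.
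\end{proof}

We use Frederickson's $r$-divisions~\cite{Fre}, which can be computed in linear time~\cite{KMS}. For $r$ at least some constant, the edges of a planar triangulation with $m>r$ vertices can be partitioned in time $O(m)$ into $O(m/r)$ \emph{pieces} with the following property. Each piece $P$ has $O(r)$ vertices, and the set $\partial P$ of its vertices that also lie in other pieces has size $O(\sqrt r)$.

To apply this to $G(X)$ we merge parallel edges and triangulate, and then assign each arc to the piece containing its edge. If $|X|\le r$ we use a single piece. In both cases
\begin{equation}\label{eq-division}
\sum_P|P|=O(|X|)\qquad\text{and}\qquad\sum_P|\partial P|=O(|X|/\sqrt r).
\end{equation}

\begin{proposition}\label{prop-fast}
Let $|Y|\le n$. After $O(n)$ preprocessing time, any minimum embedding problem with target $Y$ and source $X$, $|X|\le n$, can be solved in time $O(|X|n/\sqrt{\log n})$.
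\end{proposition}

\begin{proof}
We may assume that $n$ is large. Let $r=\lfloor c\log n\rfloor$ for a small constant $c>0$. We divide $G(Y)$ during the preprocessing, and $G(X)$ when $X$ is given. A \emph{tile} is a pair $(P,Q)$ of pieces of $G(X)$ and $G(Y)$. Its \emph{state} is a type-preserving partial map $g$ from $P$ to $Q$, which is initially empty. We regard an undefined value of $g$ as smaller than all others.

To \emph{raise} $g$ by a pair $(x,y)$ means to replace $g(x')$ by $\max\{g(x'),y\}$ for every $x'\ge x$ in $P$ of the type of $x$. Thus $g$ stays weakly increasing on each chain. To \emph{insert} $(x,y)$ into the tile means to do the following.
\begin{enumerate}
\item Raise $g$ by $(x,y)$.
\item While there are $z$ and $a$ such that the arc from $z$ to $z^a$ belongs to $P$, the arc from $g(z)$ to $g(z)^a$ belongs to $Q$, and $g(z^a)<g(z)^a$, raise $g$ by $(z^a,g(z)^a)$.
\item \emph{Report} each pair $(z,g(z))$ such that $g(z)$ has changed in this insertion and $z\in\partial P$ or $g(z)\in\partial Q$.
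\end{enumerate}

The algorithm keeps a stack, which initially holds the pairs $(x,s_{T(x)})$ for $x\in X$. While the stack is nonempty, it pops a pair $(x,y)$. For each label $a$ such that $x^a$ and $y^a$ are both defined, it inserts $(x,y)$ into the tile whose pieces own these two arcs, and pushes the reported pairs. At the end, let $f(x)$ be the greatest $y$ such that $(x,y)$ has been on the stack or $g(x)=y$ in some tile. If $f$ satisfies~\eqref{eq-local} the algorithm returns $f$, and otherwise it fails.

We first prove correctness. Let $e$ be an admissible embedding. By induction, using~\eqref{eq-local} and the monotonicity of $y\mapsto y^a$, every pair $(x,y)$ on the stack or in a state satisfies $e(x)\ge y$. Hence $f\le e$.

Now let $y=f(x)$, suppose that $x^a$ and $y^a$ are defined, and let $(P,Q)$ be the tile that owns the two arcs. We claim that its final state has $g(x)=y$. This holds if $(x,y)$ was ever on the stack, since it was then inserted into $(P,Q)$. If not, then $y$ is the final value at $x$ in some tile $(P',Q')$ that did not report $(x,y)$. So $x\notin\partial P'$ and $y\notin\partial Q'$, whence $(P',Q')=(P,Q)$. This proves the claim, and step~2 now gives $f(x^a)\ge y^a$.

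Consequently $f$ can violate~\eqref{eq-local} only if, for some $x$ and $a$, the element $x^a$ is defined and $f(x)^a$ is not. In that case $e(x)^a$ is undefined for every type-preserving $e\ge f$, and no embedding is admissible. Otherwise $f$ is the least admissible embedding.

It remains to bound the time. Number the vertices of each piece chain by chain, in increasing order; one pass through the system does this for all pieces. A weakly increasing partial map between two chains of size $O(r)$ can be coded in $O(r)$ bits, by listing its domain as a bit string and its increments in unary. So a state has a code of $O(r)$ bits, and so does a piece together with its types, labelled arcs and boundary. The new state and the reported pairs, in local numbering, depend only on these codes and the inserted pair. If $c$ is small enough there are at most $\sqrt n$ possible inputs, and we tabulate all the outcomes during the preprocessing.

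An insertion now takes constant time, plus constant time for each reported pair. The values of a state only increase, so a tile never reports a pair twice. By~\eqref{eq-division}, the number of reports is at most
\[
\sum_{P,Q}\bigl(|\partial P|\,|Q|+|P|\,|\partial Q|\bigr)=O(|X|n/\sqrt r).
\]
Each popped pair causes at most four insertions. Finally, dividing $G(X)$, initialising the tiles, and computing and testing $f$ take time $O(|X|n/r)$.
\end{proof}

Theorem~\ref{thm-alg} follows from Propositions~\ref{prop-allv} and~\ref{prop-fast}.

\section{Staircases and Spirals}\label{sec-words}

Both of our reductions arrange points along a long path of cells. Staircases and spirals were used for this purpose in~\cite{JK,JOP}, and we describe them by words, as is usual for geometric grid classes~\cite{AABRV}. The reduction of~\cite{JOP} needs a positive fraction of the cells to be non-monotone. Ours needs only one such cell, at the end of the path.

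Let $w$ be a word of length $\ell$ whose letters are nonnegative integers, and let $\theta$ be a permutation with one entry for each zero of $w$. The letter $i$ in position $p$ gives rise to a point, which with $t=p/(\ell+1)$ is
\[
(i-1+t,\ i+t)\ \text{ for odd $i$},\qquad (i+t,\ i-1+t)\ \text{ for even $i>0$},\qquad (t,y)\ \text{ for $i=0$}.
\]
The heights $y\in(0,1)$ are chosen so that the zeros form the pattern $\theta$. These points form the \emph{staircase} $\St(w,\theta)$. The \emph{spiral} $\Sp(w,\theta)$ is obtained by negating every coordinate whose integer part is congruent to $1$ or $2$ modulo $4$. We omit $\theta$ if there are no zeros. For example, $\St(12312)=13254$ and $\Sp(12312)=15342$.

For even $j$, \emph{strip} $j$ is the region $j<x<j+1$, and for odd $j$ it is $j<y<j+1$; in a spiral we reflect it along with its points. Strip $j$ contains exactly the points with letters $j$ and $j+1$, in the order of the word or its reverse. In a spiral, the positive letters congruent to $0,1,2,3$ modulo $4$ lie in the NE, SE, SW and NW quadrants respectively.

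A \emph{letter embedding} of $(w,\theta)$ into $(w',\theta')$ is an injection of positions that preserves the letters, the order of any two positions whose letters differ by at most one, and the relative heights of the zeros. Two points in different strips of the same direction are ordered as their strips are, so we have the following.

\begin{observation}\label{obs-letter}
A letter-preserving map between two staircases, or between two spirals, is an embedding if and only if it is a letter embedding.
\end{observation}

\begin{lemma}\label{lem-classes}
\leavevmode
\begin{enumerate}
\item[(a)] If $w$ has no zeros, then $\St(w)$ avoids $321$ and $\Sp(w)$ is skew-merged.
\item[(b)] If $\theta$ avoids $132$, then $\St(w,\theta)$ avoids $1432$.
\item[(c)] If $\theta$ avoids $231$, then $\St(w,\theta)$ avoids $2431$, and $\Sp(w,\theta)$ avoids $3412$ and $3142$.
\end{enumerate}
\end{lemma}

\begin{proof}
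In a staircase, the nonzero letters lie on the two lines $y=x\pm1$. In a spiral, the positive even letters form an increasing sequence and the odd letters form a decreasing one. This proves~(a).

Consider an occurrence of $1432$ or $2431$ in a staircase. Its last three points decrease and the zeros are the lowest points, so its last point is a zero. Hence the whole occurrence lies in strip~$0$. The points with letter $1$ increase and lie above the zeros, so the `$3$' is a zero. Then so are the `$2$' and the `$1$', and $\theta$ contains $132$ or $231$ respectively.

Consider an occurrence of $3412$ in a spiral. If its zeros increased, they could be added to the increasing sequence of even letters, and $3412$ would be skew-merged. So it contains two decreasing zeros. The zeros have consecutive values, so the `$3$' and the `$2$' are zeros. The `$4$' then lies in strip~$0$ above a zero, and is itself a zero. Thus $\theta$ contains $231$.

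Finally, consider an occurrence of $3142$ in a spiral, and let $i$ be its largest letter. Suppose that $i\le1$. The points with letter $1$ decrease and lie below the zeros, so the `$2$' is a zero. Then so are the `$3$' and the `$4$', and $\theta$ contains $231$. Suppose that $i\ge2$, and delete all larger letters. As $3142$ is invariant under quarter turns, we may rotate the picture so that letter $i$ lies in the NE quadrant. The points with letter $i$ are now the rightmost points, and they increase. They share the top strip only with letter $i-1$, whose points decrease. So the `$2$' has letter $i$. The `$3$' and the `$4$' lie above it and to its left, so both have letter $i-1$. This is impossible, because they increase.
\end{proof}

\section{Formulas and the Limits of Further Improvement}\label{sec-formula}

The words in this section have no zeros. We write $w+c$ for the word obtained by adding $c$ to each letter of $w$, and $\overleftarrow{w}$ for the reverse of $w$. If $c$ is a multiple of $4$, then $w+c$ has the same staircase and the same spiral as $w$.

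We first express \textsc{Formula Pair} as a question about shifted subsequences. Gate-by-gate encodings of formulas by words are used in~\cite{AB}, and disjunctions are expressed by parallel tracks of a text in, for instance,~\cite{DKMS}.

Number the leaves of $F$ by $2,\dots,s+1$ from left to right. For a subformula $G$, let $K_G$ list the leaves of $G$ in increasing order, each twice. We define words $P_G$, depending on $a$, and $T_G$, depending on $b$.
\begin{itemize}
\item If $G$ is a leaf $i$ that reads $a$, then $T_G=i$, and $P_G$ is $i$ if the leaf is true and $ii$ if it is false.
\item If $G$ is a leaf $i$ that reads $b$, then $P_G=i$, and $T_G$ is $i$ if the leaf is true and empty if it is false.
\item If $G=G_1\wedge G_2$, then $P_G=P_{G_1}P_{G_2}$ and $T_G=T_{G_1}T_{G_2}$.
\item If $G=G_1\vee G_2$, then $P_G=P_{G_1}P_{G_2}$ and $T_G=T_{G_1}K_{G_2}K_{G_1}T_{G_2}$.
\end{itemize}
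The word $P_G$ is always a subsequence of $K_G$, and no letter occurs more than $2s$ times in $T_G$.

\begin{lemma}\label{lem-gate}
$P_G$ is a subsequence of $T_G$ if and only if $G$ is true.
\end{lemma}

\begin{proof}
We use induction. The claim is clear for leaves, and for conjunctions because $G_1$ and $G_2$ use disjoint letters. Let $G=G_1\vee G_2$. If $G_1$ is true we use $T_{G_1}K_{G_2}$, and if $G_2$ is true we use $K_{G_1}T_{G_2}$. If both are false, then the last letter of $P_{G_1}$ must be matched in $K_{G_1}$, which leaves only $T_{G_2}$ for $P_{G_2}$.
\end{proof}

Let $D=4(s+2)$. Form $P(a)$, $T(b)$ and $K$ from $P_F$, $T_F$ and $K_F$ by prefixing the letter $1$ and appending the letters $s+2,\dots,D$. Write $w^{[j]}$ for $w+jD$, and read the indices of the $b_j$ modulo $N$. Define
\begin{align*}
P&=DDD\ P(a_1)^{[1]}\cdots P(a_M)^{[M]}\ (111)^{[M+1]},\\
T&=R_1R_2\cdots R_{N+M+3},\qquad\text{where } R_j=K^{[j-1]}\,T(b_j)^{[j]}\,K^{[j+1]}.
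\end{align*}

\begin{lemma}\label{lem-shift}
Some $F(a_i,b_j)$ is true if and only if $P^{[m]}$ is a subsequence of $T$ for some $m\ge0$. In that case we may take $2\le m\le N+1$.
\end{lemma}

\begin{proof}
Suppose that $F(a_i,b_{m+i})$ is true, where $2\le m\le N+1$. Match the first three letters in $R_{m-1}$, $R_m$, $R_{m+1}$, and the last three in $R_{m+M}$, $R_{m+M+1}$, $R_{m+M+2}$. Match the word for $a_i$ in the middle factor of $R_{m+i}$. Match the word for $a_{i'}$ in the first factor of $R_{m+i'+1}$ if $i'<i$, and in the last factor of $R_{m+i'-1}$ if $i'>i$.

Conversely, suppose that $P^{[m]}$ is a subsequence of $T$ and that every $F(a_i,b_{m+i})$ is false. The first letter of $P^{[m]}$ occurs only in $R_{m-1}$, $R_m$ and $R_{m+1}$, once in each. So its third copy is matched in $R_{m+1}$. Likewise the first of the last three letters is matched in $R_{m+M}$. If the word for $a_i$ begins in $R_{m+i}$ or later, then by Lemma~\ref{lem-gate} it ends in $R_{m+i+1}$. By induction the word for $a_M$ ends in $R_{m+M+1}$, a contradiction.
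\end{proof}

To force an embedding to act as a shift, we enclose both words in a frame. Call a letter \emph{heavy} if it is congruent to $8$ modulo $D$, and let $H=10s+31$. Let $\Lambda$ be the word $1,2,\dots,(M+2)D$ with the letter $8$ repeated $H$ times. Let $\Lambda'$ be the word $1,2,\dots,(N+M+5)D$ with every heavy letter repeated $H$ times. Put
\[
u=\Lambda\,P\,\overleftarrow{\Lambda}\qquad\text{and}\qquad v=\Lambda'\,T\,\overleftarrow{\Lambda'}.
\]
A letter that is not heavy occurs at most $2s+6$ times in $v$.

\begin{lemma}\label{lem-frame}
If $\St(v)$ contains $\St(u)$, or $\Sp(v)$ contains $\Sp(u)$, then $P^{[m]}$ is a subsequence of $T$ for some $m\ge0$.
\end{lemma}

\begin{proof}
Let $f$ be an embedding, and let $q=2$ for staircases and $q=4$ for spirals. We first show that $f$ preserves every letter $i\ge4$ modulo $q$.

In $\St(u)$, a point with letter $i$ forms an inversion with the last copy of $i-1$. In any inversion of either staircase, the upper point has an odd letter and the lower point an even one. In $\Sp(u)$, a point with letter $i\equiv0\pmod 4$ is the `$3$' of a $213$, whose other points are two copies of $i-3$. In $\Sp(v)$, the `$3$' of a $213$ belongs to the increasing sequence, since one of the other two points belongs to the decreasing sequence. It is not in the SW quadrant, for then the other two would be there as well. So it is in the NE quadrant. The other residues follow by rotation.

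For a point $p$ with letter $i$ and parameter $t$, let $z(p)=i+t$, and write $Z(p)=z(f(p))$. The coordinates of $p$ have absolute values $z(p)-1$ and $z(p)$. If the letter of $p'$ is congruent to $i+1$ modulo $q$, then the coordinates $z(p)$ and $z(p')-1$ lie on the same half-axis. So for points of $u$ with letters at least $4$ we have two rules.
\begin{enumerate}
\item[(i)] If $p$ and $p'$ have congruent letters and $z(p)<z(p')$, then $Z(p)<Z(p')$.
\item[(ii)] Let $p$ and $p'$ have letters $i$ and $i+1$. Then $Z(p')>Z(p)+1$ if $p$ precedes $p'$ in $u$, and $Z(p')<Z(p)+1$ otherwise.
\end{enumerate}

Let $l_i$ be the last copy of $i$ in $\Lambda$, and $r_i$ the first copy of $i$ in $\overleftarrow{\Lambda}$. Every point $p$ with letter $8$ satisfies
\[
Z(r_4)<Z(p)<Z(r_7)+1<Z(r_6)+2<Z(r_5)+3<Z(r_4)+4.
\]
So the images of the $2H$ copies of $8$ use at most five consecutive letters. At most one of these letters is heavy, and the others occur fewer than $H$ times in total. Hence one of the first $H$ copies and one of the last $H$ copies are sent to the same heavy letter $8+mD$. By~(i), so are $l_8$ and $r_8$.

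Rule~(ii) now gives $i+mD<Z(l_i)$ and $Z(r_i)<i+mD+1$ for all $i\ge8$. By~(i), the map $f$ adds $mD$ to the letters of $l_i$, of $r_i$ and of all points of $P$. A point of $P$ with letter $i$ lies between $l_{i+1}$ and $r_{i+1}$. By~(ii), its image is both preceded and followed in $v$ by a larger letter, and therefore lies in $T$. Consecutive letters of $P$ differ by at most one, so by (i) and~(ii) their images are in the right order.
\end{proof}

If $P^{[m]}$ is a subsequence of $T$ with $m\le N+1$, then $u^{[m]}$ is a subsequence of $v$. So by Lemmas~\ref{lem-shift} and~\ref{lem-frame}, both the pair of staircases and the pair of spirals are equivalent to the instance of \textsc{Formula Pair}. They lie in the required classes by Lemma~\ref{lem-classes}(a). We have $|u|=O(Ms)$ and $|v|=O(Ns^2)$, and the permutations can be computed from the words by bucket sorting. This proves Theorem~\ref{thm-formula}.

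\begin{corollary}\label{cor-barrier}
Let $\C$ be either class in Theorem~\ref{thm-alg}.
\begin{enumerate}
\item[(a)] Suppose that $\C$-PPM can be solved in time $O(n+(kn)^{1-\varepsilon})$, where $0<\varepsilon\le1/2$. Then an orthogonal pair among $N$ Boolean vectors of dimension $d$ can be detected in time $O(N^{2-2\varepsilon}d^3)$. Also, satisfiability of formulas with $\nu$ variables and size $2^{o(\nu)}$ can be decided in time $2^{(1-\varepsilon+o(1))\nu}$.
\item[(b)] Suppose that $\C$-PPM can be solved in time $O(n^2/\log^cn)$ for every $c$. Then satisfiability of polynomial-size formulas with $\nu$ variables can be decided in time $O(2^\nu/\nu^c)$ for every $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Orthogonality is expressed by a formula with $2d$ leaves. For satisfiability, split the variables into two halves, and let the $a_i$ and the $b_j$ be all the assignments to these halves. Now apply Theorem~\ref{thm-formula}.
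\end{proof}

It is shown in~\cite{AHVW}, in deriving Corollaries 1 and 2 there, that the satisfiability algorithm in~(a) implies that $\mathsf{E}^{\mathsf{NP}}$ has no formulas of size $2^{o(n)}$, and that the one in~(b) implies that $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$.

\section{Permutations Avoiding a Pattern of Size Four}\label{sec-hard}

In this section the zeros will check the clauses of a formula, and the other letters will keep the occurrences of each variable consistent. We begin with a suitable form of satisfiability.

A \emph{two-page formula} in the variables $x_1,\dots,x_N$ is a conjunction of clauses of three kinds: \emph{positive pairs} $x_i\vee x_j$, \emph{negative pairs} $\bar x_i\vee\bar x_j$, and \emph{triples} $\bar x_i\vee\bar x_{i+1}\vee\bar x_{i+2}$. We require that the variables of a triple are negated in no other clause. We also require that no two pairs of the same sign have indices $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$.

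\begin{lemma}\label{lem-sat}
Satisfiability of two-page formulas is \textsf{NP}-complete.
\end{lemma}

\begin{proof}
Satisfiability is \textsf{NP}-complete for formulas with clauses of size two or three whose variable--clause incidence graph is planar~\cite{Lic}. We may assume that each variable occurs at most three times. To achieve this, give each occurrence its own copy of the variable, and link the copies by a cycle of implications in their order around the vertex.

Any planar graph can be drawn in polynomial time, without crossings, so that its vertices lie on a horizontal line and each edge crosses the line at most once~\cite{DDLW}. Take such a drawing of the incidence graph. The leftmost or rightmost edge leaving a vertex on one side of the line can be rerouted to leave on the other side, by letting it cross the line next to the vertex. All degrees are at most three, so a bounded number of such moves at each vertex lets us prescribe the side on which each edge leaves. Let all edges leave their clauses upwards. Let an edge leave its variable upwards if the occurrence is positive, and downwards if it is negative.

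Now split each clause vertex into consecutive new variables, one for each of its edges, and join these by a negative pair or a triple. Put a new variable at every crossing with the line. Turn each arc above the line into a positive pair, and each arc below it into a negative pair. With the variables numbered along the line, this is a two-page formula.

An edge has become a path $y_0,y_1,\dots,y_m=x$ from a clause to an original variable $x$. Its pairs are alternately positive and negative, starting with a positive one, and $m$ is odd exactly when the occurrence of $x$ is positive. If $y_0$ is false, these pairs force the literal to be true. In each clause some $y_0$ is false, so a solution of the new formula solves the old one. Conversely, extend a solution of the old formula by alternating the values along each path. Then every pair on a path is satisfied, and each $y_0$ is the negation of its literal. So the new formula is satisfied.
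\end{proof}

As in~\cite{JK,JOP}, we use long monotone runs as anchors.

\begin{lemma}\label{lem-anchor}
Suppose that some nonzero letters of $(u,\theta)$ and $(v,\theta')$ are marked, and that the marked subwords of $u$ and $v$ are equal. Suppose that in $u$ every unmarked letter $i>0$ lies between two marked copies of $i$, and every zero lies between two marked copies of $1$. Let each word have at most $L$ unmarked letters. Replace each marked letter by a run of $2L+1$ copies, and let $\pi$ and $\tau$ be the resulting staircases, or the resulting spirals. Then every embedding of $\pi$ into $\tau$ sends the middle point of each run into the corresponding run, and preserves the letter of each unmarked point.
\end{lemma}

\begin{proof}
Each run is horizontally consecutive, and the runs appear in the same horizontal order in $\pi$ and $\tau$. Suppose that a run has $g$ runs to its left. Its middle point has at least $g(2L+1)+L$ points to its left, and hence so does its image. Every point to the left of the corresponding run of $\tau$ has fewer. The same argument applies on the right, which proves the first claim.

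An unmarked point with letter $i>0$ lies between the middle points of two runs of $i$ in both coordinates. So its image lies in strips $i-1$ and $i$, and has letter $i$. A zero lies horizontally, but not vertically, between the middle points of two runs of $1$. So its image lies in strip~$0$. It cannot have letter $1$, since the points with that letter are monotone.
\end{proof}

Let $\Phi$ be a two-page formula. List its positive occurrences of variables by decreasing index, followed by its negative occurrences by increasing index. By the definition of a two-page formula, we can break ties so that any two pairs are nested or disjoint in the list. The three occurrences of a triple are consecutive. To each occurrence we assign three strings of brackets:
\begin{center}
\begin{tabular}{l|lll}
occurrence & $\gamma$ & $\alpha$ & $\beta$\\ \hline
first of a positive pair & \texttt{(()} & \texttt{(()} & \texttt{(()}\\
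first of a negative pair & \texttt{()(} & \texttt{()(} & \texttt{()(}\\
second of a pair & \texttt{)} & \texttt{)} & \texttt{)}\\
first of a triple & \texttt{()} & \texttt{()} & \texttt{(()}\\
second of a triple & \texttt{()} & \texttt{()} & \texttt{)(()}\\
third of a triple & \texttt{()} & \texttt{()} & \texttt{)}
\end{tabular}
\end{center}
Let $W_j$ be the word $1,2,\dots,2j$, let $d_j$ be the letter $2j+1$, and let $\bullet$ denote a marked $1$. Each occurrence contributes one \emph{segment} to the pattern and one to the text:
\begin{center}
\begin{tabular}{l|ll}
occurrence & pattern segment & text segment\\ \hline
$x_j$ & $\gamma\,W_j\,d_j\,\bullet$ & $\alpha\,W_j\,d_j\,\beta\,W_j\,\bullet$\\[3pt]
$\bar x_j$ & $d_j\,\overleftarrow{W_j}\,\gamma\,\bullet$ & $\overleftarrow{W_j}\,\alpha\,d_j\,\overleftarrow{W_j}\,\beta\,\bullet$
\end{tabular}
\end{center}
Form $u$ and $v$ by concatenating these segments in the order of the list. In $v$ only, insert the \emph{spare letters} $d_1d_2\cdots d_N$ between the positive and the negative segments. Begin and end both words with a marked copy of $1,2,\dots,2N+1$.

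In each word the brackets are balanced, and each bracket is matched with one from the same clause. Replace every closing bracket by a zero, and erase the opening brackets. Choose the heights so that, of any two zeros, the higher is the one whose bracket opened earlier. This defines $\theta$ for $u$ and $\theta'$ for $v$.

We say that one zero \emph{encloses} another if its pair of brackets does. A zero is higher than an earlier zero exactly when it encloses it. If two zeros both enclose a third, then the later of the two encloses the earlier. Hence $\theta$ and $\theta'$ avoid $132$.

Each pattern segment contains exactly one zero. Call a zero of the text \emph{false} if it comes from $\alpha$ and \emph{true} if it comes from $\beta$.

\begin{lemma}\label{lem-clauses}
Assign to each occurrence a truth value for its variable, not necessarily consistently. One can choose a zero with the assigned value from each text segment, so that the chosen zeros form the pattern $\theta$, if and only if the assigned values satisfy every clause.
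\end{lemma}

\begin{proof}
A zero encloses one from a different clause exactly when it belongs to the second occurrence of a pair that surrounds that clause in the list. This holds in both words, whichever zeros are chosen. So we may consider each clause on its own. Below, the subscript $0$ indicates a false zero, other subscripts indicate true zeros, and a bare symbol stands for the brackets \texttt{()}.

For a positive pair, the second zero of the pattern encloses the first. The text reads
\[
(\ p_0\ (\ p_1\ \cdots\ )_{q_0}\ )_{q_1},
\]
so only the choice $p_0,q_0$ fails. For a negative pair there is no enclosure in the pattern. The text reads
\[
p_0\ (\ p_1\ (\ \cdots\ )_{q_0}\ )_{q_1},
\]
so only the choice $p_1,q_1$ fails. For a triple there is again no enclosure in the pattern. The text reads
\[
p_0\ (\ p_1\ q_0\ )_{q_1}\ (\ q_2\ r_0\ )_{r_1},
\]
so a choice fails exactly when it contains both $p_1$ and $q_1$, or both $q_2$ and $r_1$. Three true zeros therefore always fail. Any other values can be realised: use $q_0$ if the second value is false, otherwise $q_1$ if the first is false, and otherwise $q_2$.
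\end{proof}

Call the part of $v$ that consists of the spare letters and the segments of $x_1,\dots,x_j$ the \emph{$j$th zone}. It is a factor of $v$. Within it, the letter $d_j$ occurs once in each segment of $x_j$, once as a spare letter, and nowhere else.

\begin{lemma}\label{lem-complete}
If $\Phi$ is satisfiable, then there is a letter embedding of $(u,\theta)$ into $(v,\theta')$ that matches corresponding marked letters.
\end{lemma}

\begin{proof}
Fix a satisfying assignment and map the zeros as in Lemma~\ref{lem-clauses}. If $x_j$ is true, use the second copy of $W_j$ or $\overleftarrow{W_j}$ in each of its text segments. If it is false, use the first copy.

It remains to map the letter $d_j$ of each segment. If $x_j$ is true, a negative segment uses the $d_j$ of its own text segment, and a positive segment uses the next $d_j$ after that one. If $x_j$ is false, a positive segment uses its own $d_j$, and a negative segment uses the $d_j$ preceding its own. In either case the spare $d_j$ is used at most once, and the map is injective.

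The chosen letters spell $u$, except that some copies of $d_j$ have moved. Such a copy has moved only past symbols $\bullet$, past segments of variables $x_i$ with $i<j$, and past letters $d_i$ with $i\ne j$. All these letters differ from $d_j$ by at least two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
Membership in \textsf{NP} is clear. Given $\Phi$, construct $(u,\theta)$ and $(v,\theta')$, and expand the marked letters into runs as in Lemma~\ref{lem-anchor}. For $\Av(1432)$, let $\pi$ and $\tau$ be the two staircases. For the other classes, first reverse $u$, $v$, $\theta$ and $\theta'$, so that the zeros avoid $231$. Then take the staircases for $\Av(2431)$ and the spirals for $\Av(3142,3412)$. This takes polynomial time, and by Lemma~\ref{lem-classes} both permutations lie in the required class. Reversal affects neither letter embeddings nor the hypotheses of Lemma~\ref{lem-anchor}, so we continue to read the words in their original direction.

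If $\Phi$ is satisfiable, then $\tau$ contains $\pi$ by Lemma~\ref{lem-complete} and Observation~\ref{obs-letter}.

Conversely, let $f$ be an embedding of $\pi$ into $\tau$. By Lemma~\ref{lem-anchor} and Observation~\ref{obs-letter}, it is a letter embedding on the unmarked letters and the middle points of the runs. The runs of $1$ confine each zero to its own text segment. So $f$ assigns a truth value to every occurrence, and by Lemma~\ref{lem-clauses} these values satisfy every clause.

We claim that no variable $x_j$ has both a positive occurrence with value true and a negative occurrence with value false. Suppose that it does. In the positive pattern segment, the zero is followed by $1,2,\dots,d_j$, and $f$ preserves the order of these letters. The zero is mapped into $\beta$, so the image of this $d_j$ comes after the $d_j$ of the corresponding text segment. In the same way, the image of the $d_j$ of the negative pattern segment comes before the $d_j$ of its text segment.

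Let $c$ be the number of copies of $d_j$ strictly between these two copies in $u$. Then $f$ maps $c+2$ copies of $d_j$ strictly between the two corresponding copies in $v$. That part of $v$ lies in the $j$th zone and contains only $c+1$ copies of $d_j$, the extra one being the spare letter. This contradiction proves the claim.

Now set a variable to true exactly when one of its positive occurrences has value true. Each positive clause is satisfied. Each negative clause has an occurrence with value false, and by the claim its variable is false. So $\Phi$ is satisfiable, and the theorem follows from Lemma~\ref{lem-sat}.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm-alg} and~\ref{thm-formula} determine the cost of pattern matching in the two classes up to a factor $n^{o(1)}$, provided that \textsc{Formula Pair} needs time $(MN)^{1-o(1)}$ for formulas of subpolynomial size. They do not determine which power of $\log n$ can be saved. The square root in Theorem~\ref{thm-alg} comes from the size of planar separators, and we do not know whether time $O(n+kn/\log n)$ is attainable.

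Corollary~\ref{cor-dichotomy} answers the dichotomy question of~\cite{ALLV} for classes with one forbidden pattern. In particular, unless $\mathsf P=\mathsf{NP}$, neither algorithm extends to a larger class of this kind. We have not obtained a dichotomy for all classes. Already with two forbidden patterns of size four both behaviours occur, since $\Av(2143,3412)$ is tractable and $\Av(3142,3412)$ is not. A classification of the finitely based classes is the natural next goal.

\begin{thebibliography}{99}

\bibitem{AB}
A.~Abboud and K.~Bringmann.
Tighter connections between Formula-SAT and shaving logs.
In \emph{Proc. ICALP}, 2018. arXiv:1804.08978.

\bibitem{AHVW}
A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams.
Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made.
In \emph{Proc. STOC}, 2016. arXiv:1511.06022.

\bibitem{AABRV}
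M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc, and V.~Vatter.
Geometric grid classes of permutations.
\emph{Trans. Amer. Math. Soc.}, 365:5859--5881, 2013.

\bibitem{ALLV}
M.~Albert, M.-L. Lackner, M.~Lackner, and V.~Vatter.
The complexity of pattern matching for $321$-avoiding and skew-merged permutations.
\emph{Discrete Math. Theor. Comput. Sci.}, 18(2):Paper 11, 2016.

\bibitem{ADKF}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev.
On economical construction of the transitive closure of a directed graph.
\emph{Soviet Math. Dokl.}, 11:1209--1210, 1970.

\bibitem{Atk}
M.~D. Atkinson.
Permutations which are the union of an increasing and a decreasing subsequence.
\emph{Electron. J. Combin.}, 5:Paper 6, 1998.

\bibitem{BBL}
P.~Bose, J.~F. Buss, and A.~Lubiw.
Pattern matching for permutations.
\emph{Inform. Process. Lett.}, 65(5):277--283, 1998.

\bibitem{DKMS}
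J.~D. Day, M.~Kosche, F.~Manea, and M.~L. Schmid.
Subsequences with gap constraints: complexity bounds for matching and analysis problems.
arXiv:2206.13896, 2022.

\bibitem{DDLW}
E.~Di Giacomo, W.~Didimo, G.~Liotta, and S.~K. Wismath.
Curve-constrained drawings of planar graphs.
\emph{Comput. Geom.}, 30(1):1--23, 2005.

\bibitem{Fre}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem{GM}
S.~Guillemot and D.~Marx.
Finding small patterns in permutations in linear time.
In \emph{Proc. SODA}, pages 82--101, 2014.

\bibitem{GV}
S.~Guillemot and S.~Vialette.
Pattern matching for $321$-avoiding permutations.
In \emph{Proc. ISAAC}, pages 1064--1073, 2009.

\bibitem{JK}
V.~Jel\'inek and J.~Kyn\v{c}l.
Hardness of permutation pattern matching.
In \emph{Proc. SODA}, 2017. arXiv:1608.00529.

\bibitem{JOP}
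V.~Jel\'inek, M.~Opler, and J.~Pek\'arek.
Griddings of permutations and hardness of pattern matching.
In \emph{Proc. MFCS}, 2021. arXiv:2107.10897.

\bibitem{KMS}
P.~N. Klein, S.~Mozes, and C.~Sommer.
Structured recursive separator decompositions for planar graphs in linear time.
In \emph{Proc. STOC}, pages 505--514, 2013.

\bibitem{Lic}
D.~Lichtenstein.
Planar formulae and their uses.
\emph{SIAM J. Comput.}, 11(2):329--343, 1982.

\bibitem{SH}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\end{thebibliography}

\end{document}
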